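# The Espinar–Mao symmetry theorem without the corner lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Espinar and Mao proved that if a domain in hyperbolic space carries a positive solution of an overdetermined elliptic problem, and its ideal boundary lies in an equator, then it is a ball or is symmetric in the hyperplane spanning that equator. We give a short proof whose only tools from elliptic theory are the strong maximum principle and Hopf's lemma. Serrin's corner lemma and the analysis of critical positions are replaced by the derivative test at one maximum point. The proof also covers Lipschitz fully nonlinear operators, for which the corner lemma is false.

## 1. The theorem and its background

Let $\mathbb H^n$, $n\ge2$, be hyperbolic space of any constant negative curvature. Let $\Omega\subset\mathbb H^n$ be a connected open set with properly embedded $C^2$ boundary, outer unit normal $\nu$, and ideal boundary $\partial_\infty\Omega$. We consider solutions $u\in C^2(\overline\Omega)$ of
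$$
F(u,\nabla u,\nabla^2u)=0,\quad u>0\quad\text{in }\Omega,\qquad\quad u=0,\quad \partial_\nu u=-\beta\quad\text{on }\partial\Omega, \tag{1}
$$
where $\beta\ge0$ is a constant. No bound on $u$ or its derivatives at infinity is assumed. The function $F:[0,\infty)\times\mathbb R^n\times\mathrm{Sym}_n\to\mathbb R$ is

* locally Lipschitz;
* elliptic: on each bounded set there is $\theta>0$ such that $F(r,p,X)-F(r,p,Y)\ge\theta\operatorname{tr}(X-Y)$ whenever $X\ge Y$;
* independent of the orthonormal frame: $F(r,Op,OXO^T)=F(r,p,X)$ for all $O\in O(n)$.

Isometries preserve gradients and covariant Hessians, so they map solutions to solutions.

**Theorem 1.** *Let $u$ solve (1), and suppose that $\partial_\infty\Omega\subset\partial_\infty P$ for a totally geodesic hyperplane $P$.*

*(a) If $\partial_\infty\Omega=\emptyset$, then $\Omega$ is a geodesic ball and $u$ is radial.*

*(b) If $\partial_\infty\Omega\ne\emptyset$, then $\Omega$ and $u$ are invariant under the reflection in $P$.*

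This contains the main theorem of Espinar and Mao [EM, Theorem 3.3]. Their equation is
$$
\sum_i a_i(u,|\nabla u|)\,u_{ii}+f(u,|\nabla u|)=0, \tag{2}
$$
with $a_i,f\in C^1$ and $0<\Lambda_1\le a_i\le\Lambda_2$. They take it to be independent of the frame [EM, Remark 1.1]. Averaging over permutations of the frame then gives $\bar a\,\Delta u+f=0$ with $\bar a=\frac1n\sum a_i$, which has the form (1). One can also read the $u_{ii}$ as the ordered eigenvalues of $\nabla^2u$. This too has the form (1), since ordered eigenvalues are monotone Lipschitz functions of the matrix. Some such convention is necessary (Remark 1).

### Previous work

The Euclidean version of (a) is due to Serrin [Se], who used Alexandrov's moving planes. Molzon [Mo] and Kumaresan and Prajapat [KP] carried the method to bounded domains in $\mathbb H^n$. Part (b) is due to Espinar and Mao, and is modelled on a theorem of Levitt and Rosenberg [LR] about constant mean curvature hypersurfaces.

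All proofs I know at this level of generality follow Serrin's scheme. A plane moves until either the reflected cap touches $\partial\Omega$ or the plane becomes orthogonal to $\partial\Omega$. In the second case one shows that $u$ and its reflection agree to second order at the corner, and then applies Serrin's corner lemma. Later work in hyperbolic space proceeds in the same way [EFM, BS]. Integral identities [We, CV] and continuous symmetrization [Br] avoid the corner, but they need a special equation or a variational structure.

The corner lemma fails for Pucci's operators. Silvestre and Sirakov [SS] proved the Euclidean version of (a) for operators that are $C^1$ in the Hessian, and posed the Lipschitz case as an open problem. Pucci's operators have been treated when the ellipticity constants are close [BD, SS, Mi], and for planar or strictly convex domains [SS].

### What is new

We extend $u$ by zero and compare it with its reflection on a whole half-space, whether or not the reflected cap lies in $\Omega$. As a result, the proof needs no corner lemma, no matching of second derivatives, no classification of critical positions, and no separate argument to start the plane.

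The idea of confining a failure of the comparison to a narrow region is due to Berestycki and Nirenberg [BN]. They used it for Dirichlet problems, where the reflected cap is known to stay inside the domain. The new step is to put a factor $e^{Mu}$ into the narrow-region weight. With this factor, the Neumann condition excludes a maximum at points where the reflected solution vanishes.

The same proof gives the following.

**Corollary 2.** *If $\Omega\subset\mathbb R^n$ is a bounded $C^2$ domain and $u\in C^2(\overline\Omega)$ solves (1), then $\Omega$ is a ball and $u$ is radial.*

This answers the question of [SS] for solutions in $C^2(\overline\Omega)$. Viscosity solutions are not considered here.

## 2. Preliminaries

We use two standard facts.

**Linearization.** The difference $w=u-v$ of two solutions of $F=0$ satisfies, wherever both are defined,
$$
\operatorname{tr}(A\nabla^2w)+\langle b,\nabla w\rangle+cw=0,\qquad \theta I\le A\le\Theta I,\quad |b|,|c|\le\Theta. \tag{3}
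$$
Here $\theta,\Theta>0$ depend only on $F$ and on a bound for $u$, $v$ and their first two derivatives.

To see this, split $\nabla^2w=Z_+-Z_-$ into positive and negative parts. Changing the matrix argument of $F$ from $\nabla^2v$ to $\nabla^2v+Z_+$ and then to $\nabla^2u$ changes $F$ by $a_+\operatorname{tr}Z_+-a_-\operatorname{tr}Z_-$, with $a_\pm\in[\theta,\Theta]$. Take $A=a_+I$ on the range of $Z_+$ and $A=a_-I$ on its orthogonal complement. The Lipschitz bound in $(r,p)$ gives $b$ and $c$.

**Hopf's principle** [GT, Lemma 3.4 and Theorem 3.5]. *Let $w\le0$ be a $C^2$ solution of (3) in a connected open set $D$. Then $w\equiv0$ if either*

* *$w$ vanishes at a point of $D$, or*
* *$w$ and $\nabla w$ vanish at a point of $\partial D$ near which $D$ is a $C^2$ domain and $w$ is $C^1$ up to the boundary.*

The coefficients need not be continuous. The sign of $c$ is irrelevant, because $w\le 0$ is a subsolution of the equation with $\min(c,0)$ in place of $c$.

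We also need one elementary estimate near the boundary.

**Lemma 3.** *Let $u$ solve (1) and let $K$ be compact. There is $M\ge0$ such that*
$$
(1+Mu)\,|\nabla u|\ \ge\ \beta+u \tag{4}
$$
*at every point of $K\cap\Omega$ where $u$ is sufficiently small.*

*Proof.* Let $d$ be the distance to $\partial\Omega$. On $K\cap\Omega$, small $u$ forces small $d$. We expand at a nearest boundary point, with errors uniform on $K$.

If $\beta>0$, then $u=\beta d+O(d^2)$ and $|\nabla u|=\beta+O(d)$. Hence $|\nabla u|\ge\beta-Cu$ for some $C>0$, and $M=(C+2)/\beta$ works.

If $\beta=0$, then $\nabla u=0$ on $\partial\Omega$, so $\nabla^2u$ annihilates the tangent vectors of $\partial\Omega$. But $\nabla^2u$ cannot vanish at a boundary point. Otherwise $F(0,0,0)=0$, so $0$ is a solution, and Hopf's principle applied to $0-u$ near that point contradicts $u>0$. Thus $(\nabla^2u)\nu\ne0$ on $\partial\Omega$. It follows that $|\nabla u|\ge\kappa d$ for some $\kappa>0$, while $u=O(d^2)$. So $M=0$ works. ∎

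## 3. Moving the plane

Extend $u$ by zero. Then $u$ is continuous on $\mathbb H^n$ and $\Omega=\{u>0\}$.

Given a hyperplane $P$ and one of its sides, choose the upper half-space model so that $P=\{|x|=1\}$ and the given side is $\{|x|>1\}$. Put
$$
t(x)=\log|x|,\qquad P_\tau=\{t=\tau\},\qquad H_\tau=\{t>\tau\}.
$$
The gradient of $t$ never vanishes. Each $P_\tau$ is a totally geodesic hyperplane, with reflection $R_\tau x=e^{2\tau}x/|x|^2$. The function
$$
w_\tau=u-u\circ R_\tau
$$
is jointly continuous in $(\tau,x)$ and vanishes on $P_\tau$.

**Proposition 4.** *Suppose that, for every $\tau>0$, the set $\Omega\cap H_\tau$ is bounded and $R_\tau\Omega\ne\Omega$. Then $w_\tau\le0$ in $H_\tau$ for every $\tau\ge0$.*

*Proof.* Call $\tau$ *good* if $w_\tau\le0$ in $H_\tau$. The good values form a closed set. All large $\tau$ are good, since then $u=0$ in $H_\tau$. By connectedness it suffices to fix a good $\tau>0$ and show that all nearby values are good.

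**Step 1: $w_\tau<0$ on $\overline\Omega\cap H_\tau$.**

Since $\tau$ is good, $\Omega\cap H_\tau\subset R_\tau\Omega$. So $w_\tau$ satisfies (3) in $\Omega\cap H_\tau$.

Suppose that $w_\tau(x)=0$ at some $x\in\overline\Omega\cap H_\tau$. If $x\in\partial\Omega$, then $x$ also lies on the boundary of $R_\tau\Omega$. The inclusion above forces the two domains to have the same outer normal at $x$, so the boundary conditions give $\nabla w_\tau(x)=0$. Whether $x$ is an interior or a boundary point, Hopf's principle therefore gives $w_\tau\equiv0$ on a component $D$ of $\Omega\cap H_\tau$.

Then $u=u\circ R_\tau$ on $\overline D\cup R_\tau\overline D$. Hence
$$
S=\Omega\cap(\overline D\cup R_\tau\overline D)
$$
is $R_\tau$-invariant, and it is closed in $\Omega$. It is also open. Indeed, a point of $S$ outside $D\cup R_\tau D$ lies on $P_\tau$, and a small ball about it has one open half in $D$ and the other in $R_\tau D$. So $S=\Omega$, contrary to $R_\tau\Omega\ne\Omega$.

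**Step 2: values near $\tau$ are good.**

Suppose that $\tau_k\to\tau$ and that no $\tau_k$ is good. We may assume $\tau_k>\tau/2$. Write $v_k=u\circ R_{\tau_k}$ and $w_k=u-v_k$. Fix a compact set $K$ containing all the caps $\Omega\cap H_{\tau_k}$ and their reflections $R_{\tau_k}(\Omega\cap H_{\tau_k})$. Take $M$ from Lemma 3 and set
$$
\varphi=Mu+\tfrac N2\,(t-\tau)^2,
$$
where $N>0$ is a constant, independent of $k$, to be chosen below.

The function $w_ke^{\varphi}$ is positive somewhere in $H_{\tau_k}$. It is zero on $P_{\tau_k}$ and nonpositive outside $\Omega$. So it attains a positive maximum over $H_{\tau_k}$ at some point $x_k\in\Omega\cap H_{\tau_k}$.

Pass to a subsequence with $x_k\to x\in\overline\Omega$. Then $t(x)\ge\tau$ and $w_\tau(x)\ge0$, so Step 1 gives $x\in P_\tau$. Consequently, at $x_k$ and as $k\to\infty$,
$$
w_k\to0,\qquad \nabla\varphi=M\nabla u+o(1),\qquad \nabla^2\varphi=M\nabla^2u+N\,\nabla t\otimes\nabla t+o(1). \tag{5}
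$$

*The first derivative test shows that $v_k(x_k)>0$ for large $k$.* Suppose instead that $v_k(x_k)=0$ along a subsequence. Then $u(x_k)=w_k(x_k)\to0$, so (4) holds at $x_k$ for large $k$. In particular $\nabla u(x_k)\neq0$. Let $\gamma$ be the geodesic leaving $x_k$ with velocity $\xi=\nabla u/|\nabla u|$. The function $v_k$ vanishes outside $R_{\tau_k}\Omega$, and is $C^1$ up to the boundary of that domain, where its gradient has length $\beta$. Hence
$$
v_k(\gamma(s))\le\beta s+o(s)\qquad\text{as } s\downarrow0 .
$$
Since $(u-v_k)e^\varphi$ is maximal at $x_k$, it follows that at $x_k$
$$
0\ \ge\ |\nabla u|-\beta+u\,\langle\nabla\varphi,\xi\rangle .
$$
By (5) and (4), the right side equals
$$
(1+Mu)|\nabla u|-\beta+o(1)\,u\ \ge\ (1+o(1))\,u .
$$
This is positive for large $k$, a contradiction.

*The second derivative test finishes the proof.* For large $k$ we now have $x_k\in\Omega\cap R_{\tau_k}\Omega$. So $w_k$ is $C^2$ near $x_k$ and satisfies (3) at $x_k$, with $\theta,\Theta$ depending only on $F$, $u$ and $K$. Since $\log w_k+\varphi$ has a local maximum at $x_k$, we have there
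$$
\nabla w_k=-w_k\nabla\varphi,\qquad \nabla^2w_k\le w_k\,(\nabla\varphi\otimes\nabla\varphi-\nabla^2\varphi).
$$
Substituting into (3) and dividing by $w_k>0$ gives
$$
\operatorname{tr}(A\nabla^2\varphi)\le\langle A\nabla\varphi,\nabla\varphi\rangle-\langle b,\nabla\varphi\rangle+c .
$$
Insert (5) and let $k\to\infty$. We obtain
$$
N\theta\,\min_K|\nabla t|^2\ \le\ \Theta\max_{K\cap\overline\Omega}\Big(nM|\nabla^2u|+M^2|\nabla u|^2+M|\nabla u|+1\Big).
$$
None of $K,M,\theta,\Theta$ depends on $N$. So this is a contradiction if $N$ was chosen large enough. ∎

## 4. Proof of Theorem 1 and Corollary 2

A subset of $\mathbb H^n$ is bounded exactly when its ideal boundary is empty.

**Part (b).** For $\tau>0$ the ideal boundary of $H_\tau$ is disjoint from $\partial_\infty P$, so $\Omega\cap H_\tau$ is bounded. If $R_\tau\Omega=\Omega$, then $\Omega$ is the union of the bounded set $\Omega\cap H_{\tau/2}$ and its image under $R_\tau$. This is impossible, as $\Omega$ is unbounded.

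So Proposition 4 applies on each side of $P$, and gives $u\le u\circ R_0$ everywhere. Since $R_0$ is an involution, $u=u\circ R_0$. Hence $\Omega=\{u>0\}$ is symmetric too.

**Part (a).** Now $\Omega$ is bounded. Let $o$ be its barycentre, that is, the normalization of the timelike vector $\int_\Omega x\,d\mathrm{vol}$ in the hyperboloid model. Isometries act linearly in that model, so every isometry preserving $\Omega$ fixes $o$.

Let $P$ now be any hyperplane through $o$. For $\tau>0$ the reflection $R_\tau$ moves $o$, so $R_\tau\Omega\ne\Omega$. Proposition 4 again applies on both sides, and $u$ is symmetric in $P$. Any two points at the same distance from $o$ are exchanged by such a reflection. So $u$ is radial about $o$.

Finally, take $y\in\Omega\setminus\{o\}$. Choose $P$ through $o$ orthogonal to the geodesic $oy$, with $y\in H_0$. For $\tau=t(y)/2$ we have $R_\tau y=o$, so Proposition 4 gives $u(o)\ge u(y)>0$. Thus $\Omega$ is a bounded, connected, rotationally symmetric open set containing its centre, and so it is a ball. ∎

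**Corollary 2.** Sections 2 and 3 apply unchanged in $\mathbb R^n$, with $t$ the signed distance to $P$. So does the proof of (a), with the usual barycentre. ∎

## 5. Two remarks on the statements in [EM]

These remarks are not used in the proof.

**Remark 1.** Equation (2) with unequal $a_i$ cannot be read in an arbitrary fixed frame field, because the theorem would then be false. In $\mathbb H^2$ with curvature $-1$, let $s$ be the signed distance to a geodesic $P$. Take $\Omega=\{0<s<\frac12\}$ and $u=s(\frac12-s)$, so that $\beta=\frac12$. The Hessian of $u$ has eigenvalues $-2$ and $\mu=(\frac12-2s)\tanh s$, with $|\mu|\le\frac14$. Let the first frame vector make the angle $\psi\in(0,\pi/2)$ with $\nabla s$, where $\sin^2\psi=(1+2\mu)/(2+\mu)$. Then $u_{11}+2u_{22}+3=0$ and $\partial_\infty\Omega=\partial_\infty P$, yet $\Omega$ lies on one side of $P$.

**Remark 2.** The narrowness result [EM, Theorem 2.6] is independent of the symmetry theorem and involves no boundary condition. It concerns positive solutions of $\Delta u+f(u)=0$ with $f(u)\ge\lambda u$, where $\lambda>\frac14$ in the case of $\mathbb H^2$. Its assertion that $\partial_\infty\Omega$ has Hausdorff dimension less than $n-1$ does not hold as stated. In a closed hyperbolic surface, take a smooth neighbourhood of a connected graph carrying the fundamental group, so thin that its first Dirichlet eigenvalue exceeds $\frac14$. The first eigenfunction lifts to a positive solution on a connected domain in $\mathbb H^2$. This domain is invariant under a cocompact group, so its ideal boundary is the whole circle.
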